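\documentclass[a4paper,12pt,parskip=half-]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\providecommand{\Rsc}{\mathrm{R}}
\DeclareMathOperator*{\osc}{osc}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}
\DeclarePairedDelimiter\Interval{[}{[}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A short proof of global existence for Yamabe flows with unbounded initial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schulz proved that the Yamabe flow on a non-compact manifold of dimension $m\geq3$ exists for all time if the initial metric is conformal and uniformly equivalent to a complete metric with bounded, non-positive scalar curvature and positive Yamabe invariant.
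We give a short proof based on the maximum principle and linear Schauder theory.
It needs no boundary value problem, no integral curvature estimate and no De\,Giorgi--Nash--Moser or Krylov--Safonov theory.
Completeness and the Yamabe invariant play no role.
\end{abstract}

A Yamabe flow is a family of Riemannian metrics $g(t)$ with $\frac{\partial}{\partial t}g=-\Rsc_g\,g$, where $\Rsc_g$ is the scalar curvature of $g$.
The flow was introduced by Hamilton \cite{Hamilton}.
On closed manifolds, its long-time behaviour is the subject of work by Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick and Struwe \cite{SchwetlickStruwe} and Brendle \cite{Brendle}.
On non-compact manifolds, the usual construction starts from Dirichlet problems on larger and larger domains and goes back to Ma and An \cite{MaAn}.
The following results are closest to this note.
\begin{itemize}
\item Schulz \cite{Schulz1} obtained global flows starting from $g_0=u_0g_M$, where $u_0$ lies between two positive constants and $g_M$ is complete with bounded, non-positive scalar curvature and positive Yamabe invariant.
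He passes to the limit by means of local $L^p$-estimates for the scalar curvature.
\item Schulz \cite{Schulz2} later treated arbitrary conformal metrics on hyperbolic space.
There, the interior De\,Giorgi--Nash--Moser estimate takes the place of the $L^p$-estimates.
\item Ma \cite[Theorem 7]{Ma} used the same kind of compactness argument to obtain short-time existence over complete backgrounds of bounded scalar curvature.
\end{itemize}
Our aim is a simpler proof of the main theorem of \cite{Schulz1}, which is contained in the following statement.

\begin{thm}\label{thm:existence}
Let $(M,g_M)$ be a non-compact Riemannian manifold of dimension $m\geq3$ with $-\kappa_2\leq\Rsc_{g_M}\leq-\kappa_1\leq0$.
Let $0<\alpha<1$ and $g_0=u_0g_M$, where $u_0\in C^{2,\alpha}_{\mathrm{loc}}(M)$ and $0<c_1\leq u_0\leq c_2<\infty$.
Then there is a Yamabe flow $(g(t))_{t\in\Interval{0,\infty}}$ on $M$, smooth for $t>0$, such that
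\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $g(0)=g_0$ and $g$ is locally of class $C^{2,\alpha;1,\frac\alpha2}$ up to $t=0$; as $t\searrow0$, the metrics $g(t)$ converge to $g_0$ in $C^2_{\mathrm{loc}}$, and locally smoothly if $u_0$ is smooth,
\item $(\kappa_1t+c_1)\,g_M\leq g(t)\leq(\kappa_2t+c_2)\,g_M$ for all $t>0$,
\item $\Rsc_{g(t)}\geq-\frac1t$ for all $t>0$.
\end{enumerate}
\end{thm}

\begin{rem*}
In \cite{Schulz1}, the convergence in (1) is described as locally smooth without further qualification.
A locally smooth limit is smooth, so this can only be meant for smooth $u_0$.
If $g_M$ is complete, then so is each $g(t)$, by (2).
\end{rem*}

To our knowledge, the shortest proof available from the literature combines \cite[Section~1 and Lemma~2.1]{Schulz1} with the compactness argument of \cite{Schulz2} or \cite{Ma}.
That route also avoids the Yamabe invariant.
It requires short-time existence, uniqueness and continuation for a quasilinear boundary value problem with compatible data, control of the curvature along the boundary, and De\,Giorgi--Nash--Moser theory both in the interior and up to the boundary.
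Two observations remove all of these ingredients.

First, the approximating solutions do not have to be Yamabe flows outside a large compact set.
If $-\Rsc_{g_M}$ is treated as a potential unrelated to the metric, then each compact piece of $M$ can be placed in a closed manifold without changing the constants $\kappa_1,\kappa_2,c_1,c_2$.
On a closed manifold, (2) and (3) take a few lines.

Second, conclusion (3) is itself the source of regularity.
It says that the solution is almost non-increasing in time.
Hence a time average, which solves an elliptic equation, controls the solution pointwise at both ends of the time interval.
An explicit barrier turns this into a H\"older estimate.

The devices behind these observations have a history.
Cabezas-Rivas and Wilking \cite{CabezasRivasWilking} doubled the sets of an exhaustion to construct Ricci flows.
The scaling argument for (3) is that of B\'enilan and Crandall \cite{BenilanCrandall}.
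Caffarelli and Friedman \cite{CaffarelliFriedman} used one-sided bounds of this type to prove continuity for the porous medium equation, and integration in time is a familiar tool for fast diffusion \cite{HerreroPierre}.
The scheme of oscillation decay is De\,Giorgi's, and the profile of our barrier also appears in \cite[Lemma 3]{Schulz2}.

\section{A priori estimates}\label{sec:estimates}

Let $h$ be a smooth metric with Laplacian $\Delta$ on a manifold of dimension $m\geq3$.
Throughout, $\eta=\frac{m-2}{4}$, and the positive functions $u$ and $U$ are related by $U=u^\eta$.
Given a smooth function $V$ independent of time, we consider the equation
\begin{align}\label{eqn:pde}
u\,\partial_tU=LU,\qquad\text{ where }\quad L\vcentcolon=(m-1)\Delta+\eta V.
\end{align}
It can also be written in either of the forms
\begin{align}\label{eqn:forms}
\partial_tu=V+\frac{m-1}{\eta}\frac{\Delta U}{U},
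\qquad\qquad
\partial_t(uU)=\frac{\eta+1}{\eta}LU.
\end{align}
The metric $g=uh$ satisfies $u\Rsc_g=\Rsc_h-\frac{m-1}{\eta}\frac{\Delta U}{U}$.
Thus, for $V=-\Rsc_h$, equation \eqref{eqn:pde} says that $g$ is a Yamabe flow, and in that case $\Rsc_g=-\frac1u\partial_tu$.
By a \emph{solution} of \eqref{eqn:pde} we mean a positive one which is locally of class $C^{2,\alpha;1,\frac\alpha2}$ up to $t=0$.

Besides the weak maximum principle, we use three facts from linear Schauder theory.
They carry over to manifolds by means of charts and partitions of unity.
We write $\nm{\cdot}_{0,\gamma;D}$ and $\nm{\cdot}_{2,\gamma;D}$ for the norms of $C^{0,\gamma;0,\frac\gamma2}(D\times[0,T])$ and $C^{2,\gamma;1,\frac\gamma2}(D\times[0,T])$, where $0<\gamma<1$.
The coefficients $a,b$ below are of class $C^{0,\gamma;0,\frac\gamma2}$ with $\inf a>0$.
\begin{enumerate}[label={(S\arabic*)}]
\item\label{S1} \cite[Theorem IV.5.1]{LSU}
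On a closed manifold $N$, the map $w\mapsto(\partial_tw-a\Delta w-bw,\,w(\cdot,0))$ is an isomorphism from $C^{2,\gamma;1,\frac\gamma2}(N\times[0,T])$ onto $C^{0,\gamma;0,\frac\gamma2}(N\times[0,T])\times C^{2,\gamma}(N)$.
\item\label{S2} \cite[Theorem IV.10.1]{LSU}
Let $\Omega$ be open and relatively compact, and let $K\subset\Omega$ be compact.
If $w$ is locally of class $C^{2,\gamma;1,\frac\gamma2}$ and $\partial_tw-a\Delta w=f$ in $\Omega\times[0,T]$, then
\[
\nm{w}_{2,\gamma;K}\leq C\bigl(\sup\abs{w}+\nm{f}_{0,\gamma;\Omega}+\nm{w(\cdot,0)}_{C^{2,\gamma}(\Omega)}\bigr),
\]
where $C$ depends only on $(\Omega,h)$, $K$, $T$, $\gamma$ and bounds for $\frac1a$ and $\nm{a}_{0,\gamma;\Omega}$.
\item\label{S3} \cite[Theorem 8.32, rescaled]{GT}
For all sufficiently small geodesic balls $B_r$ centred in a fixed compact set and all $v\in C^2(\overline{B_r})$,
\[
\sup_{B_{r/2}}\abs{\nabla v}\leq C\Bigl(\frac1r\osc_{B_r}v+r\sup_{B_r}\abs{\Delta v}\Bigr),
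\]
where $C$ does not depend on the ball.
\end{enumerate}
The usual bootstrap with the higher order versions of \ref{S1} and \ref{S2}, stated in the same theorems, shows that solutions of \eqref{eqn:pde} are smooth for $t>0$.
They are smooth up to $t=0$ if their initial values are smooth.

\begin{lem}[Pointwise bounds]\label{lem:pointwise}
Let $(N,h)$ be closed and let $U$ solve \eqref{eqn:pde} in $N\times[0,T]$.
If $\kappa_1\leq V\leq\kappa_2$ and $c_1\leq u(\cdot,0)\leq c_2$, then
\begin{align}\label{eqn:bounds}
\kappa_1t+c_1\leq u\leq\kappa_2t+c_2
\qquad\text{ and }\qquad
t\,\partial_tU\leq\eta U.
\end{align}
\end{lem}

\begin{proof}
By \eqref{eqn:forms}, we have $\partial_tu\leq\kappa_2$ at each spatial maximum of $u$ and $\partial_tu\geq\kappa_1$ at each spatial minimum.
For every $\varepsilon>0$, the maximum of $u-(\kappa_2+\varepsilon)t$ and the minimum of $u-(\kappa_1-\varepsilon)t$ are therefore attained at $t=0$.
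This proves the bounds on $u$.

Let $F=t\,\partial_tU-\eta U$.
Then $uF=t\,LU-\eta\,uU$, and \eqref{eqn:forms} gives for $t>0$
\[
\partial_t(uF)=t\,L(\partial_tU)+LU-(\eta+1)LU=LF.
\]
Thus $u\,\partial_tF=(m-1)\Delta F+(\eta V-\partial_tu)F$, which is a linear parabolic equation with bounded coefficients.
Since $F$ is continuous and $F(\cdot,0)<0$, the maximum principle yields $F\leq0$.
\end{proof}

The next two lemmata are local.
Let $\Omega$ be an open, relatively compact subset of a Riemannian manifold, let $K\subset\Omega$ be compact, and let $U$ be a solution of \eqref{eqn:pde} in $\Omega\times[0,T]$ with initial values $U_0$.
We assume that for some constant $A$
\begin{align}\label{eqn:hypothesis}
A^{-1}\leq U\leq A,\qquad
t\,\partial_tU\leq\eta U,\qquad
\nm{V}_{C^1(\Omega)}+\nm{U_0}_{C^{2,\alpha}(\Omega)}\leq A.
\end{align}
In the rest of this section, all constants depend only on $(\Omega,h)$, $K$, $T$, $A$ and $\alpha$.
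The value of $C$ may change from line to line.

\begin{lem}[H\"older estimate]\label{lem:hoelder}
Under assumption \eqref{eqn:hypothesis}, there are constants $0<\beta\leq\alpha$ and $C$ such that $\nm{U}_{0,\beta;K}\leq C$.
\end{lem}

\begin{proof}
Fix $0<r_0\leq1$ such that the closed geodesic balls of radius $r\leq r_0$ centred in $K$ are normal balls in $\Omega$ to which \ref{S3} applies.
Given $(x_0,t_0)\in K\times[0,T]$, let $d$ be the distance from $x_0$ and $B_r=\{d<r\}$.
Then $\abs{\Delta d^2}\leq C$ in $B_{r_0}$.
For $0<r\leq r_0$, we set
\[
Q_r=\overline{B_r}\times[\max\{0,t_0-r^2\},t_0],
\qquad\qquad
\omega(r)=\osc_{Q_r}U.
\]
We claim that there are constants $0<c,\theta<1$ with
\begin{align}\label{eqn:decay}
\omega(\theta r)\leq(1-c)\,\omega(r)+Cr
\qquad\text{ for all }0<r\leq r_0.
\end{align}
The maximum principle will be applied to the linear operator $P=\partial_t-\frac{m-1}{u}\Delta$.
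By \eqref{eqn:pde}, we have $\abs{PU}\leq C$.

\emph{Step 1: small times.}
Suppose $t_0\leq2r$.
For large $C$, the two functions $\pm(U-U_0)-Ar_0^{-2}d^2-Ct$ are subsolutions for $P$ in $B_{r_0}\times[0,T]$, and they are non-positive on the parabolic boundary.
Hence $\abs{U-U_0}\leq C(d^2+t)$ in this cylinder.
Since $\abs{\nabla U_0}\leq A$, we obtain $\omega(r)\leq Cr$, so \eqref{eqn:decay} holds for any $c$ and $\theta$.

\emph{Step 2: averaging in time.}
From now on $t_0>2r$.
We abbreviate $\omega=\omega(r)$ and define
\[
s_1=t_0-r^2,\qquad s_2=t_0-\tfrac12r^2,\qquad
v=\frac{2}{r^2}\int_{s_1}^{s_2}U(\cdot,t)\,dt.
\]
In $Q_r$ we have $t\geq r$, and therefore $\partial_tU\leq\eta A/r$ by \eqref{eqn:hypothesis}.
As $s_2-s_1\leq r^2$, it follows that
\begin{align}\label{eqn:sandwich}
U(\cdot,s_2)-Cr\leq v\leq U(\cdot,s_1)+Cr\quad\text{ in }B_r.
\end{align}
On the other hand, integrating the second equation in \eqref{eqn:forms} gives
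\[
Lv=\frac{2\eta}{(\eta+1)r^2}\Bigl(U^{1+\frac1\eta}(\cdot,s_2)-U^{1+\frac1\eta}(\cdot,s_1)\Bigr).
\]
Thus $\abs{\Delta v}\leq C(r^{-2}\omega+1)$ in $B_r$.
Since $\osc_{B_r}v\leq\omega$, estimate \ref{S3} implies $\abs{\nabla v}\leq C(r^{-1}\omega+r)$ in $B_{r/2}$.
Consequently, there is a constant $0<\delta\leq\frac12$ such that
\begin{align}\label{eqn:flat}
\abs{v-v(x_0)}\leq\tfrac14\omega+r\quad\text{ in }B_\rho,\quad\text{ where }\rho\vcentcolon=\delta r.
\end{align}
If $v(x_0)\geq\min_{Q_r}U+\frac12\omega$, we put $w=U-\min_{Q_r}U$ and $s=s_1$.
Otherwise, we put $w=\max_{Q_r}U-U$ and $s=s_2$.
In both cases, $0\leq w\leq\omega$ and $Pw\geq-C$ in $Q_r$, while \eqref{eqn:sandwich} and \eqref{eqn:flat} imply
\begin{align}\label{eqn:start}
w(\cdot,s)\geq\tfrac14\omega-Cr\quad\text{ in }B_\rho.
\end{align}

\emph{Step 3: a barrier.}
In $B_\rho$, the function $q=1-d^2/\rho^2$ satisfies
\[
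\rho^2\Delta(q^2)=8(1-q)-2q\,\Delta d^2\geq8-Cq\geq-\tfrac{1}{32}C^2q^2.
\]
Hence, for a sufficiently large constant $\Lambda$, we have $P\psi\leq0$, where
\[
\psi=\tfrac14\omega\,e^{-\Lambda(t-s)/\rho^2}q^2.
\]
For large $C$, the function $w-\psi+Cr+C(t-s)$ is a supersolution for $P$ in $B_\rho\times[s,t_0]$.
It is non-negative at $t=s$ by \eqref{eqn:start}, and on $\partial B_\rho$ because $\psi$ vanishes there.
We conclude that $w\geq\psi-Cr$ in $B_\rho\times[s,t_0]$.
This cylinder contains $Q_{\rho/2}$, where $q^2\geq\frac12$ and $t-s\leq r^2$.
Therefore
\[
c\,\omega-Cr\leq w\leq\omega\quad\text{ in }Q_{\rho/2},
\qquad\text{ where }c\vcentcolon=\tfrac18e^{-\Lambda/\delta^2}.
\]
Since $w$ and $U$ have the same oscillation, \eqref{eqn:decay} follows with $\theta=\frac\delta2$.

\emph{Step 4: iteration.}
Choose $0<\beta\leq\alpha$ so small that $\theta^\beta>1-c$.
With $C$ as in \eqref{eqn:decay}, let $C'=A+C/(\theta^\beta-1+c)$.
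Induction gives $\omega(\theta^jr_0)\leq C'\theta^{j\beta}$ for all integers $j\geq0$.
As $\omega$ is monotone, $\omega(r)\leq Cr^\beta$ for all $0<r\leq r_0$.
The point $(x_0,t_0)\in K\times[0,T]$ was arbitrary, so the lemma is proved.
\end{proof}

\begin{lem}[Schauder estimate]\label{lem:schauder}
Under assumption \eqref{eqn:hypothesis}, we have $\nm{U}_{2,\alpha;K}\leq C$.
\end{lem}

\begin{proof}
We read \eqref{eqn:pde} as $\partial_tU-a\Delta U=f$ with $a=(m-1)/u$ and $f=\eta VU/u$.
By Lemma \ref{lem:hoelder}, $a$ and $f$ are bounded in $C^{0,\beta;0,\frac\beta2}$ over a compact neighbourhood of $K$.
Then \ref{S2} with $\gamma=\beta$ bounds $\nabla U$ and $\partial_tU$ over a smaller neighbourhood.
There, $a$ and $f$ are uniformly Lipschitz, and \ref{S2} with $\gamma=\alpha$ gives the claim.
\end{proof}

\section{Global existence}\label{sec:existence}

Lemma \ref{lem:schauder} is used twice: once to solve \eqref{eqn:pde} on closed manifolds, and once to pass to the limit on $M$.

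\begin{lem}[Existence on closed manifolds]\label{lem:closed}
Let $(N,h)$ be closed, let $V\geq0$ be smooth and let $0<u_0\in C^{2,\alpha}(N)$.
For every $T>0$, equation \eqref{eqn:pde} has a solution in $N\times[0,T]$ with $u(\cdot,0)=u_0$.
\end{lem}

\begin{proof}
Let $X=C^{2,\alpha;1,\frac\alpha2}(N\times[0,T])$.
For $\sigma\in[0,1]$ and $0<U\in X$, we define
\[
\Phi(\sigma,U)=\Bigl(\partial_tU-U^{-\frac1\eta}\bigl((m-1)\Delta U+\sigma\eta VU\bigr),\
U(\cdot,0)-(\sigma u_0+1-\sigma)^\eta\Bigr).
\]
Let $S$ be the set of all $\sigma\in[0,1]$ for which $\Phi(\sigma,\cdot)$ has a zero.
Then $0\in S$, because $\Phi(0,1)=0$.
The map $\Phi$ is smooth, and its derivative in $U$ is an isomorphism by \ref{S1}.
By the implicit function theorem, $S$ is open in $[0,1]$.

A zero of $\Phi(\sigma,\cdot)$ solves \eqref{eqn:pde} with the potential $\sigma V$, which lies between $0$ and $\max V$.
By Lemma \ref{lem:pointwise}, it satisfies \eqref{eqn:hypothesis} with a constant $A$ independent of $\sigma$.
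Lemma \ref{lem:schauder} with $\Omega=K=N$ bounds all these zeros in $X$.
By the Arzel\`a--Ascoli theorem, any sequence of them has a subsequence converging in $C^{2;1}$ to a positive element of $X$.
Hence $S$ is closed, and $1\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Exhaust $M$ by compact domains $M_1,M_2,\ldots$ with smooth boundary, each contained in the interior of the next.
Let $N_k$ be the closed manifold obtained by gluing two copies of $M_{k+1}$ along their boundaries, and identify $M_{k+1}$ with one of the copies.
Choose any smooth metric $\tilde h_k$ on $N_k$ and a smooth function $\varphi_k\colon N_k\to[0,1]$ which equals $1$ on $M_k$ and is supported in the interior of $M_{k+1}$.
On $N_k$, we define
\begin{align*}
h_k&=\varphi_k\,g_M+(1-\varphi_k)\,\tilde h_k,\\
V_k&=-\varphi_k\,\Rsc_{g_M}+(1-\varphi_k)\,\kappa_1,\\
u_{0,k}&=\varphi_k\,u_0+(1-\varphi_k)\,c_1.
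\end{align*}
These data agree with $g_M$, $-\Rsc_{g_M}$ and $u_0$ on $M_k$.
Moreover, $0\leq\kappa_1\leq V_k\leq\kappa_2$ and $c_1\leq u_{0,k}\leq c_2$ on all of $N_k$.
Lemma \ref{lem:closed} provides a solution $U_k=u_k^\eta$ of \eqref{eqn:pde} in $N_k\times[0,k]$ for these data, and $U_k$ satisfies \eqref{eqn:bounds} by Lemma \ref{lem:pointwise}.

Fix $j$ and let $\Omega$ be the interior of $M_{j+1}$.
For $k>j$, the metric, the potential and the initial values on $\Omega$ do not depend on $k$.
Thus $U_k$ satisfies \eqref{eqn:hypothesis} in $\Omega\times[0,j]$ with a constant $A$ independent of $k$.
By Lemma \ref{lem:schauder}, the sequence $(U_k)_{k>j}$ is bounded in $C^{2,\alpha;1,\frac\alpha2}(M_j\times[0,j])$.

A diagonal subsequence therefore converges in $C^{2;1}$ on compact subsets of $M\times\Interval{0,\infty}$.
The limit $U=u^\eta$ is locally of class $C^{2,\alpha;1,\frac\alpha2}$, satisfies \eqref{eqn:bounds} and $u(\cdot,0)=u_0$, and solves \eqref{eqn:pde} with $h=g_M$ and $V=-\Rsc_{g_M}$.
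Hence $g(t)=u(\cdot,t)\,g_M$ is a Yamabe flow.
It is smooth for $t>0$, and up to $t=0$ if $u_0$ is smooth, which proves (1).
The bounds on $u$ in \eqref{eqn:bounds} are statement (2).
The last inequality in \eqref{eqn:bounds} gives
\[
\Rsc_{g(t)}=-\frac{\partial_tu}{u}=-\frac{\partial_tU}{\eta U}\geq-\frac1t,
\]
which is statement (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BenilanCrandall}
Ph.~B\'enilan and M.\,G. Crandall,
\emph{Regularizing effects of homogeneous evolution equations},
in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{Brendle}
S.~Brendle,
\emph{Convergence of the Yamabe flow for arbitrary initial energy},
J. Differential Geom. \textbf{69} (2005), 217--278.

\bibitem{CabezasRivasWilking}
E.~Cabezas-Rivas and B.~Wilking,
\emph{How to produce a Ricci flow via Cheeger--Gromoll exhaustion},
J. Eur. Math. Soc. \textbf{17} (2015), 3153--3194.

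\bibitem{CaffarelliFriedman}
L.\,A. Caffarelli and A.~Friedman,
\emph{Continuity of the density of a gas flow in a porous medium},
Trans. Amer. Math. Soc. \textbf{252} (1979), 99--113.

\bibitem{Chow}
B.~Chow,
\emph{The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature},
Comm. Pure Appl. Math. \textbf{45} (1992), 1003--1014.

\bibitem{GT}
D.~Gilbarg and N.\,S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, 2001.

\bibitem{Hamilton}
R.\,S. Hamilton,
\emph{Lectures on geometric flows}, unpublished, 1989.

\bibitem{HerreroPierre}
M.\,A. Herrero and M.~Pierre,
\emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$},
Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{LSU}
O.\,A. Lady\v{z}enskaja, V.\,A. Solonnikov and N.\,N. Ural'ceva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
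Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{Ma}
L.~Ma,
\emph{Global Yamabe flow on asymptotically flat manifolds},
arXiv:2102.02399.

\bibitem{MaAn}
L.~Ma and Y.~An,
\emph{The maximum principle and the Yamabe flow},
in: Partial Differential Equations and Their Applications, World Scientific, 1999, 211--224.

\bibitem{Schulz1}
M.\,B. Schulz,
\emph{Yamabe flow on non-compact manifolds with unbounded initial curvature},
arXiv:1806.06021.

\bibitem{Schulz2}
M.\,B. Schulz,
\emph{Unconditional existence of conformally hyperbolic Yamabe flows},
arXiv:1811.08798.

\bibitem{SchwetlickStruwe}
H.~Schwetlick and M.~Struwe,
\emph{Convergence of the Yamabe flow for ``large'' energies},
J. Reine Angew. Math. \textbf{562} (2003), 59--100.

\bibitem{Ye}
R.~Ye,
\emph{Global existence and convergence of Yamabe flow},
J. Differential Geom. \textbf{39} (1994), 35--50.

\end{thebibliography}

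\end{document}
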